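\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}

\title{A Short Proof of the Complexity of Sure Liveness in Regular Model Checking}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Verification by model checking}
\keywords{Regular model checking, liveness, undecidability, analytical hierarchy}
\nolinenumbers
\hideLIPIcs

\newcommand{\system}{\mathcal{S}}
\newcommand{\initial}{\mathcal{I}}
\newcommand{\configurations}{\mathcal{C}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\reach}{\textit{Reach}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pad}{{\diamond}}
\newcommand{\blank}{{\square}}

\begin{document}

\maketitle

\begin{abstract}
A \emph{regular transition system} (RTS) is described by a finite automaton for its initial configurations and a transducer for its transitions. In 2025, Esparza and Krasotin studied whether all runs of an RTS visit a regular set $L$ at least once (\emph{sure reachability}) or infinitely often (\emph{sure recurrent reachability}). They proved that, even when a transducer for the reachability relation is supplied, both problems are $\Pi^1_1$-complete in general and $\Pi^0_1$-complete for length-preserving systems. We give a simpler proof, in which one system with three kinds of transitions yields all four lower bounds. The system runs an ordinary Turing machine backwards, and the length of the configuration serves as a clock. We rely only on the halting problem and on Kleene's normal form for $\Sigma^1_1$. The same argument shows that the theorem holds for one fixed system, with $L$ as the only input.
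\end{abstract}

\section{Introduction}

In regular model checking~\cite{BJNT00}, the configurations of an infinite-state system are words, the initial configurations form a regular language, and the transitions are recognised by a transducer. Such \emph{regular transition systems} (RTSs) can simulate Turing machines, so decidability requires further assumptions. To and Libkin~\cite{TL08} assumed that a transducer for the reachability relation is also given. They showed that one can then decide in polynomial time whether \emph{some} run visits a regular set $L$ infinitely often.

Esparza and Krasotin~\cite{EK25} proved that this assumption does not help with the corresponding questions about \emph{all} runs, expressed in CTL$^*$ by \textbf{AF}\,$L$ and \textbf{AGF}\,$L$. Table~\ref{table:results} shows their classification~\cite[Theorem~3.2]{EK25}. It underlies each of the three main findings listed in their introduction: the gap between \textbf{EF} and \textbf{AF}, the gap between sure and almost-sure properties, and the gap between length-preserving and general systems. In this paper we give a new proof of this theorem. We do not revisit their results on probabilistic systems and regular abstractions.

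\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c}
property & CTL$^*$ & length-preserving & general\\
\hline
sure reachability & \textbf{AF}\,$L$ & $\Pi^0_1$-complete & $\Pi^1_1$-complete\\
sure recurrent reachability & \textbf{AGF}\,$L$ & $\Pi^0_1$-complete & $\Pi^1_1$-complete\\
\hline
\end{tabular}
\medskip
\caption{The classification of~\cite{EK25}, proved below as Theorem~\ref{thm:main}.}
\label{table:results}
\end{table}

\subparagraph{The existing proof.} A reduction has to output a transducer for the reachability relation. In~\cite{EK25} this is achieved by adding \emph{hubs}, configurations with transitions to and from all others, and we keep this idea. The price is that a simulated machine can now be started in any configuration, including those that occur in no computation. The difficulty is to prevent these from producing infinite runs.

The proof in~\cite{EK25} first classifies the problem whether an RTS has an infinite run. It uses a theorem of Harel, Pnueli, and Stavi~\cite{HPS83} and a counter in the general case, and a loop-detecting machine in the length-preserving case. It then reduces four problems to each other in a cycle. The central reduction builds, in two variants, a system that stores a whole computation history and verifies it over and over.

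\subparagraph{Running the machine backwards.} We need none of these constructions. We let each step of a Turing machine append a blank to the configuration, and we execute the steps in reverse. This has two consequences:
\begin{itemize}
\item Every reversed step shortens the word, so a backward computation is finite wherever it starts.
\item A backward computation that leads from an output to an input is a genuine computation read from its end, so nothing has to be verified.
\end{itemize}
On reaching an input, the system treats it as the next output. Its infinite runs outside the hubs thus correspond to sequences $u_0,u_1,\ldots$ with $f(u_{i+1})=u_i$, where $f$ is the function computed by the machine. Two choices of $f$ give the two columns of Table~\ref{table:results}. Remark~\ref{rem:related} discusses related constructions for automatic graphs and rewriting systems.

\section{Preliminaries}

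\subparagraph*{Automata and transducers.} A \emph{transducer} is a nondeterministic finite automaton (NFA) that reads two words in parallel, the shorter one being filled up on the right with a special symbol. A relation on words is \emph{regular} if some transducer recognises it. Products of two regular languages and the equal-length relation are regular, and regular relations are effectively closed under union, intersection, inverse, and composition.

\subparagraph*{Turing machines.} Our machines are deterministic and have one tape, infinite to the right. A machine $M$ has a set $Q$ of states containing an initial state $q_0$ and a final state $q_f$, a tape alphabet $\Gamma\supseteq\{0,1,\blank\}$ disjoint from $Q$, and a transition function $\delta\colon (Q\setminus\{q_f\})\times\Gamma\to Q\times\Gamma\times\{-1,+1\}$. It \emph{computes} a partial function $f$ from $\{0,1\}^*$ to $\{0,1\}^*$ if, started on the first cell of $u\blank\blank\cdots$, it never leaves the tape, it reaches $q_f$ iff $f(u)$ is defined, and it then stands on the first cell of $f(u)\blank\blank\cdots$. Any program for $f$ can be effectively turned into such a machine.

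We write the state in front of the scanned cell, and append one blank in \emph{every} step. That is, for $x,y\in\Gamma^*$ and $z\in\Gamma$ we put
\begin{align*}
x\,q\,a\,y &\;\vdash\; x\,b\,q'\,y\,\blank && \text{if } \delta(q,a)=(q',b,+1),\\
x\,z\,q\,a\,y &\;\vdash\; x\,q'\,z\,b\,y\,\blank && \text{if } \delta(q,a)=(q',b,-1).
\end{align*}
The relation $\vdash$ is effectively regular, and $c\vdash d$ implies $|d|=|c|+1$. The word obtained from $q_0u\blank$ after $t$ steps is the $t$-th configuration of $M$ on input $u$, restricted to the first $|u|+1+t$ cells. These include the scanned cell and all non-blank cells. So, if $M$ computes $f$, then for all $u,v\in\{0,1\}^*$
\begin{equation}\label{eq:compute}
f(u)=v \quad\Longleftrightarrow\quad q_0u\blank \;\vdash^*\; q_fv\blank^k \ \text{ for some } k\geq 0 .
\end{equation}

\subparagraph*{The arithmetical and analytical hierarchies.} A set is in $\Sigma^0_1$ if it is semi-decidable. It is in $\Sigma^1_1$ if it can be defined by an arithmetical formula preceded by existential quantifiers over functions $\N\to\N$. The classes $\Pi^0_1$ and $\Pi^1_1$ consist of the complements, and completeness refers to many-one reductions. A \emph{tree} is a prefix-closed subset of $\N^*$. We use two textbook facts~\cite{Rogers67}. First, halting on the empty input is $\Sigma^0_1$-complete. Second, by Kleene's normal form~\cite[Chapter~16]{Rogers67}, for every $A\in\Sigma^1_1$ there are trees $\tree_n$, decidable uniformly in $n$, such that $n\in A$ iff $\tree_n$ has an infinite branch.

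\subsection{Regular transition systems}

\begin{definition}
An \emph{RTS} $\system=(\initial,\Delta)$ over an alphabet $\Sigma$ consists of a regular subset $\initial$ of the set $\configurations:=\Sigma^*$ of \emph{configurations} and a regular relation $\Delta\subseteq\configurations\times\configurations$. It is \emph{length-preserving} if $\Delta$ only relates words of equal length. A \emph{run} is a $\Delta$-path that starts in $\initial$ and either is infinite or ends in a configuration with no successor. We write $\reach$ for the reflexive and transitive closure of $\Delta$.
\end{definition}

Both of our problems take as input NFAs for $\initial$ and for a set $L\subseteq\configurations$, and transducers for $\Delta$ and $\reach$. \emph{Sure reachability} asks whether every run visits $L$. \emph{Sure recurrent reachability} asks whether every run visits $L$ infinitely often.

\section{Decision problems}

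Let $M$ compute a partial function $f$. A \emph{backward orbit} of $f$ is an infinite sequence $u_0,u_1,\ldots$ with $f(u_{i+1})=u_i$ for all $i$. We construct an RTS that searches for one.

Take a new padding letter $\pad$, and let $\Sigma:=Q\cup\Gamma\cup\{\pad\}$ and $L:=\pad^*$. In the RTS $\system_f$ all configurations are initial, and the transitions are, for all $i,j,k\geq0$:
\begin{align*}
&\text{undo:} & d\,\pad^i &\;\to\; c\,\pad^j && \text{for } c\vdash d,\\
&\text{restart:} & q_0v\blank\,\pad^i &\;\to\; q_fv\blank^k\,\pad^j && \text{for } v\in\{0,1\}^*,\\
&\text{hub:} & \pad^i &\;\to\; w \ \text{ and }\ w\;\to\;\pad^j && \text{for } w\in\configurations .
\end{align*}
Let $\system_f^=$ be the length-preserving RTS that keeps only the transitions between words of equal length.

Transducers for both systems can be computed from $M$. Indeed, an undo inverts $\vdash$, a restart changes the first letter and the number of trailing blanks, both change the number of trailing $\pad$'s at will, and the hub transitions form the relation $(L\times\configurations)\cup(\configurations\times L)$. Since $w\to\pad^{|w|}\to w'$ for all $w,w'$, the relation $\reach$ is $\configurations\times\configurations$ in $\system_f$ and the equal-length relation in $\system_f^=$. So both systems give valid inputs to our problems, and all their runs are infinite.

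\begin{lemma}\label{lem:orbit}
The following hold.
\begin{enumerate}[(a)]
\item If $f$ has a backward orbit, then some run of $\system_f$ never visits $L$. If $f$ has a fixed point, then some run of $\system_f^=$ never visits $L$.
\item If some run of $\system_f$ or $\system_f^=$ visits $L$ only finitely often, then $f$ has a backward orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $f(u)=v$, then by~\eqref{eq:compute} there is, for some $k$, a path
\[
q_0v\blank \;\xrightarrow{\ \text{restart}\ }\; q_fv\blank^k \;\xrightarrow{\ \text{undo}\ }^{\,*}\; q_0u\blank .
\]
It avoids $L$, because all its words contain a state. Concatenating these paths along a backward orbit gives the run of $\system_f$. If $u=v$, the path is a cycle. Padding its words with $\pad$ to a common length and repeating it forever gives the run of $\system_f^=$.

(b) The run has an infinite suffix outside $L$, which consists of undos and restarts. Erase all $\pad$'s from this suffix. Every undo now shortens the word, so there are infinitely many restarts. Let the $i$-th of them lead from $q_0u_i\blank$ to $q_fu_i\blank^{k_i}$. It is followed by undos up to the next restart, and so $q_0u_{i+1}\blank\vdash^* q_fu_i\blank^{k_i}$. By~\eqref{eq:compute}, $f(u_{i+1})=u_i$.
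\end{proof}

\begin{theorem}[Esparza and Krasotin~\cite{EK25}]\label{thm:main}
Both sure reachability and sure recurrent reachability are $\Pi^1_1$-complete for general RTSs, and $\Pi^0_1$-complete for length-preserving RTSs.
\end{theorem}
\begin{proof}
\emph{Membership.} Fix one of the two properties, and call a run \emph{bad} if it violates the property. A sequence of words can be coded as a function $\N\to\N$. Being a bad run is an arithmetical condition on this function and the input, so the existence of a bad run is in $\Sigma^1_1$.

Now let the RTS be length-preserving, and let $c_0c_1\cdots$ be an infinite bad run. It avoids $L$ from some position $m$ on, where we take $m=0$ for sure reachability. All $c_i$ have the same length, so $c_j=c_k$ for some $m\leq j<k$, and $c_0\cdots c_{j-1}(c_j\cdots c_{k-1})^\omega$ is a bad run too. Hence it suffices to enumerate the finite and the ultimately periodic sequences of words and to test whether one is a bad run. The existence of a bad run is thus in $\Sigma^0_1$.

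\emph{Hardness.} A run that never visits $L$ violates both properties, and a run that violates either property visits $L$ only finitely often. So Lemma~\ref{lem:orbit} treats both problems at once, and it remains to choose $f$.

For the general case, let $A\in\Sigma^1_1$, with trees $\tree_n$ as in Kleene's normal form. Code $(n_1,\ldots,n_r)\in\N^*$ as $1^{n_1}0\cdots1^{n_r}0$. Given $n$, let $f$ map every node of $\tree_n$ except the root to its parent, and be undefined elsewhere. A backward orbit of $f$ is an infinite path of $\tree_n$ leading away from the root, so one exists iff $n\in A$. By Lemma~\ref{lem:orbit}, each property holds for $\system_f$ iff $n\notin A$.

For the length-preserving case, given a machine $N$, let $f(\varepsilon):=\varepsilon$ if $N$ halts on the empty input, and let $f$ be undefined in all other cases. If $N$ halts, then $f$ has a fixed point. Otherwise $f$ is nowhere defined and has no backward orbit. By Lemma~\ref{lem:orbit}, each property holds for $\system_f^=$ iff $N$ does not halt.

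In both cases, a machine for $f$ can be computed from the given instance.
\end{proof}

\begin{remark}\label{rem:related}
Infinite paths of regular relations have been studied before. Caron~\cite{Caron91} proved, by way of linear bounded automata, that termination of length-preserving string rewriting is undecidable. Kuske and Lohrey~\cite{KL10} proved that the existence of an infinite path in an automatic successor tree is $\Sigma^1_1$-complete. Such results can be combined with hubs, but they already contain the difficulty described in the introduction, and we do not use them.

The construction closest to ours is due to Khoussainov and Minnes~\cite{KM09}; see also~\cite{KNRS07}. They stretch each edge of a computable well-founded relation into a computation, and rely on Bennett's reversible three-tape simulation~\cite{Bennett73} to exclude infinite backward paths in the configuration graph. Padding a computation so that it keeps growing is an old device as well. For instance, Barcel\'o, Figueira, and Morvan~\cite{BFM23} apply it to reversible machines to make them well-founded. The point of Lemma~\ref{lem:orbit} is that one appended blank per step suffices for an arbitrary machine, and that the same system also settles the length-preserving case.
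\end{remark}

Applying the construction to a universal function removes the RTS from the input.

\begin{corollary}
There is a fixed RTS for which both problems, with an NFA for $L$ as the only input, are $\Pi^1_1$-complete, and a fixed length-preserving RTS for which they are $\Pi^0_1$-complete. Their reachability relations are $\configurations\times\configurations$ and the equal-length relation, respectively.
\end{corollary}
\begin{proof}
Let $(f_e)$ be a standard enumeration of the partial computable functions on $\{0,1\}^*$. Compute $g(1^e0u):=1^e0f_e(u)$ by a machine with $q_0\neq q_f$ that never returns to $q_0$, and let
\[
L_e:=\pad^*\cup\{q_0v\blank\pad^i \mid i\geq0 \text{ and } v\in\{0,1\}^* \text{ does not begin with } 1^e0\}.
\]
A backward orbit or fixed point of $f_e$, prefixed with $1^e0$, is one of $g$. The run built from it in Lemma~\ref{lem:orbit}(a) avoids $L_e$, since $q_0$ occurs only in the sources of its restarts. Conversely, the proof of Lemma~\ref{lem:orbit}(b), applied to a suffix outside $L_e$, gives a backward orbit of $g$ whose words all begin with $1^e0$, and hence a backward orbit of $f_e$. So the reductions of Theorem~\ref{thm:main} work for $\system_g$ and $\system_g^=$ if they output $L_e$ for an index $e$ of $f$.
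\end{proof}

\section{Conclusions}

We have derived the complexity of sure reachability and sure recurrent reachability, first determined in~\cite{EK25}, from a single lemma about a Turing machine running backwards. The lemma also shows where the gap between the two kinds of systems comes from. A restart of a general RTS can guess an arbitrarily long computation, which lets a run follow an infinite branch of a tree. A run of a length-preserving RTS has a fixed amount of space, and can only go on forever by repeating a configuration.

\end{document}
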